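\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frm}{\mathfrak m}
\newcommand{\bgD}{\boldsymbol\Delta}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Maximal Balls and the Genericity of Blum Linking Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damon and Gasparovic proved that for $n+1\le 7$ an open dense set of embeddings of a multi-region configuration in $\R^{n+1}$ gives a full Blum linking structure. We give a short proof of their theorem. The linking conditions all follow from one general position statement for finitely many maximal balls. Openness comes with density, by Newton interpolation of multijets, so no stability theorem is needed. The curvature of the maximal ball is a Lipschitz function of the point of contact, and this carries the stratifications to the boundary. It also shows that the whole Blum stratification of the boundary is a Whitney stratification, which was left open in the original paper.
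\end{abstract}

\maketitle

\section{Introduction}

Let $\{\Omega_i\}$ be finitely many compact regions in $\R^{n+1}$, which may adjoin one another along their boundaries. Each region has a Blum medial axis, and so does the exterior. Medial points are linked through the boundary points at which their balls touch. The main theorem of Damon and Gasparovic \cite[Thms.~4.17 and 4.18]{DG} describes this structure for an open dense set of configurations when $n+1\le7$. The medial axes have the standard local forms, their strata meet in general position, and there are normal forms at the corners and along the convex hull.

For one smooth region, the generic medial axis was studied by Yomdin \cite{Y} and classified by Mather \cite{M}, following the transversality theorems of Looijenga \cite{L} and Wall \cite{W}. Linking for disjoint regions goes back to Gasparovic's thesis \cite{Ga}. The general proof fills \S\S12--18 of \cite{DG}, and we know of no other. It obtains a residual set from a hybrid transversality theorem on partial multijet spaces. It then proves openness separately, from Mather's theorem that infinitesimal stability implies stability and, at $\tilde E_7$ points, from a topological triviality theorem of Looijenga. More recently Arnal, Cohen-Steiner and Divol \cite{ACD} gave a direct proof of openness for conditions on the critical points of the distance function.

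The proof given here uses Sard's theorem, Whitney stratifications of semialgebraic sets, the local theory of function germs, and an extension operator. In \S\ref{S:statement} we state the theorems. In \S\ref{S:balls} we collect the properties of maximal balls that hold for every configuration. In \S\ref{S:contact} we state a transversality theorem and apply it to one ball, and in \S\ref{S:linking} to several. The transversality theorem is proved in \S\ref{S:proof}.

\subsection*{Overview of the Method}
First, multijet transversality usually gives only a residual set, because the space of distinct points is not compact. We replace a multijet by its interpolating polynomial, which still makes sense when points collide. A semialgebraic condition then lies in a closed Whitney stratified set, and transversality to such a set is open \cite{T}. This device is due to Grigoriev and Yakovenko \cite{GY} (see also \cite[\S4.1]{K}, and \cite{AL} for a related construction). We prove the version we need, with corners and parameters, in full.

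Second, we treat balls and half-spaces alike, as quadratic functions composed with the embedding, in the spirit of Montaldi \cite{Mo}. Linking, self-linking, the unlinked region and the smooth $Q_k$ points are then all cases of Proposition~\ref{P:position}. As in \cite[\S18]{DG}, the constant terms that perturbation does not supply come from versality.

Third, three Lipschitz functions replace the jet computations that relate the strata of the medial axis to those of the boundary. The main one is the inscribed ball curvature, in the two-point form used in \cite{ALM}. Its Lipschitz continuity is an elementary case of results of Itoh--Tanaka \cite{IT} and Li--Nirenberg \cite{LN}. Our argument at the corners is essentially that of \cite[\S15]{DG}.

\section{Multi-Region Configurations and the Existence Theorems}\label{S:statement}

\subsection*{Local Models and the Space of Configurations}
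Write $\R^{n+1}=\{z\in\R^{k+1}:\sum z_j=0\}\times\R^{n+1-k}$. The model $P_k$ is the union of the walls of the $k+1$ chambers $\{z_j=\min_l z_l\}$. For $k\le n$, the model $Q_k$ is the hyperplane on which the last coordinate vanishes, together with the part of $P_k$ above it. Its chambers are the lower half-space and the upper halves of the chambers of $P_k$.

A \emph{model configuration} $\bgD$ consists of compact regions with corners $\Delta_1,\dots,\Delta_m\subset\R^{n+1}$ having disjoint interiors. Let $\Delta_0$ be the closure of their complement, $X_i=\partial\Delta_i$ and $X=\bigcup X_i$. Each point of $X$ is required to have a \emph{model chart}, in which $X$ is some $P_k$ or $Q_k$ and distinct chambers belong to distinct $\Delta_i$, $0\le i\le m$. The strata of $X$ are the components of the sets of points with a given model. The smooth part $X_i^*$ of $X_i$ is where the chamber of $\Delta_i$ is a half-space. The other points of $X_i$ are its \emph{corner points}. The set $X_i^*$ consists of $P_1$ points and of the set $\Sigma_{Q,i}$ of smooth $Q_k$ points.

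An embedding $\Phi\in\emb(\bgD,\R^{n+1})$ gives regions $\Omega_i$ and an exterior $\Omega_0$, with boundaries $\cB_i$ and smooth parts $\cB_i^*$. We identify $X$ with its image when convenient. Spaces of maps have the $C^\infty$ topology. A stratification is a locally finite partition into submanifolds.

\subsection*{Generic Local and Linking Properties}
The \emph{medial axis} $M_i$, $i\ge0$, is the set of $u\in\intr\Omega_i$ for which $|y-u|^2$ has several absolute minima on $\cB_i$, or a degenerate one. These minima are the \emph{contact points} of $u$. Consider the germs
\[
A_\mu:\ w_1^{\mu+1}+\sum_{j>1}w_j^2,\qquad
\tilde E_7:\ w_1^4+\epsilon w_1^2w_2^2+w_2^4+\sum_{j>2}w_j^2\quad(|\epsilon|<2).
\]
The point $u$ has type $A_\alpha$, $\alpha=(\alpha_1,\dots,\alpha_s)$, if up to a constant its contact germs are $A_{\alpha_1},\dots,A_{\alpha_s}$. We put $|\alpha|=\sum\alpha_e$. It has type $\tilde E_7$ if it has a single contact, with germ $\tilde E_7$, and then we read $|\alpha|$ as $8$. The axis has the \emph{generic local properties} if each of its points is of one of two kinds:
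\begin{itemize}
\item a point of type $A_\alpha$, at which the distance-squared family is an $\mathcal R^+$-versal unfolding of the multigerm at the contact points;
\item one of finitely many $\tilde E_7$ points, occurring only for $n+1=7$, at which the family is transverse to the $\tilde E_7$ stratum.
\end{itemize}

The \emph{spherical axis} $\cZ\subset S^n$ and its types are defined in the same way from the functions $-\langle y,v\rangle$ on $\cB_0$. The \emph{unlinked set} $\cB_\infty$ consists of the points of $\cB_0$ at which one of these functions is minimal.

The types partition $M_i$ and $\cZ$. They also partition $\cB_i^*$: a contact point is labeled by the type of its $u\in M_i$ or $v\in\cZ$, and by its own germ. The remaining points of $\cB_0^*$ form one more stratum.

\begin{Definition}\label{D:link}
Let $u$ lie in a stratum $\Sigma$ of $M_i$ or $\cZ$, with contact points $x_1,\dots,x_s$ that extend to smooth maps $\pi_e:\Sigma\to\cB_i^*$ near $u$. If $x_e$ is a $P_1$ point and $\Omega_j$ lies on its other side, let $Z_e$ be the stratum of $\cB_j^*$ through $x_e$. Otherwise let $Z_e$ be the stratum of $\Sigma_{Q,i}$ through $x_e$. The linking at $u$ is \emph{generic} if, at $u$,
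\begin{equation}\label{E:link}
(\pi_1,\dots,\pi_s):\Sigma\to(\cB_i^*)^s\quad\text{is transverse to}\quad Z_1\times\dots\times Z_s .
\end{equation}
\end{Definition}

Equivalently, each $\pi_e$ is transverse to $Z_e$ and the preimages are in general position. These are conditions iii) and iv) of \cite[Def.~4.13]{DG}. The \emph{linking type} of $u$ is the unordered list of the pairs consisting of the germ at $x_e$ and the label of $Z_e$, including its region. The sets of constant linking type are the \emph{linking strata}. They induce linking strata on $\cB_i^*$, where the pair belonging to the point itself is also recorded.

\subsection*{Existence of the Linking Structures}

\begin{Thm}[Full Blum Linking Structure]\label{T:full}
Let $2\le n+1\le7$ and let $\bgD$ be a model configuration. For an open dense set of $\Phi\in\emb(\bgD,\R^{n+1})$ the following hold.
\begin{itemize}
\item[i)] Each $M_i$, $i>0$, has the generic local properties.
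\item[ii)] So does $M_0$, throughout $\intr\Omega_0$.
\item[iii)] At a corner point of $\Omega_i$, $i\ge0$, there are coordinates $d_1,\dots,d_{n+1}$ in which $\Omega_i=\{d_1,\dots,d_k\ge0\}$ and the closure of $M_i$ is the subset where $\min_{j\le k}d_j$ is attained at least twice.
\item[iv)] The strata of $\Sigma_{Q,i}$ are transverse to the strata of $\cB_i^*$, and to the loci cut out in these by the linking conditions at the other contact points. They contain no $\tilde E_7$ point.
\item[v)] The linking is generic at every point of every $M_i$, $i\ge0$, and the linking strata are submanifolds. No corner point of $\Omega_i$ is a contact point of $M_i$.
\item[vi)] $\cB_\infty\subset\cB_0^*$. Its interior consists of the unique nondegenerate maxima of height functions, and its boundary consists of the contact points of $\cZ$. At each point of $\cZ$ the height family is a versal unfolding of type $A_\alpha$ with $|\alpha|\le n+1$, and the linking is generic.
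\end{itemize}
Moreover the types are Whitney stratifications of $M_i$, $\cZ$ and $\cB_i^*$. Each stratum of contact points is a finite covering of the corresponding stratum of $M_i$ or $\cZ$, of dimension $n+2-|\alpha|$ or $n+1-|\alpha|$ respectively.
\end{Thm}

For a compact region $\tilde\Omega$, the embeddings into $\intr\tilde\Omega$ form an open set. So the theorem holds for them too, which is the form in \cite{DG}. There the Whitney conditions on the boundary are proved only for two subfamilies of the strata.

Now suppose the regions are disjoint and smooth. The double $\tilde M_i$ is the set of pairs consisting of a point of $M_i$ and one of its contact points, and we identify it with $\cB_i$. For $x\in\cB_i$ the normal line runs from $M_i$ to $x$, over a distance $r(x)$. If $x\notin\cB_\infty$ it continues to $M_0$, for a total distance $\ell(x)$, and the \emph{linking flow} traverses this segment. If $x\in\cB_\infty$ it continues as a ray. The \emph{labeled strata} of $\tilde M_i$ are the linking strata of $\cB_0\setminus\cB_\infty$, and the intersections of the strata of $\cB_\infty$ with those of $\cB_i$.

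\begin{Thm}[Blum Medial Linking Structure]\label{T:smooth}
For disjoint smooth regions and $\Phi$ as in Theorem~\ref{T:full}, these data satisfy the linking conditions of \cite[Defs.~3.1 and 4.11]{DG}:
\begin{itemize}
\item[L1)] $r$ and $\ell$ are continuous where defined, and smooth on the labeled strata.
\item[L2)] The linking flow is nonsingular on each labeled stratum, endpoints included, and distinct segments meet only at their ends.
\item[L3)] The labeled strata outside $\cB_\infty$ flow onto the linking strata of $M_0$.
\item[L4)] Apart from their initial points, the rays fill the complement of the segments and medial axes diffeomorphically.
\end{itemize}
Let $\tilde\Omega$ be a compact convex region with corners. For an open dense set of embeddings into $\intr\tilde\Omega$, its boundary is also transverse to the linking strata of $M_0$ and to the segments and rays. Truncating these at $\partial\tilde\Omega$ gives a continuous $\ell$ that is smooth on the strata of a further refinement.
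\end{Thm}

\begin{Remark}
Four points fix our reading of \cite{DG}.
(a) The exterior counts as a region in the local models, as it does in the proofs there. Otherwise vi) fails for a single square. If the exterior is never the flat side of a $Q_k$ \cite[Rem.~2.1]{DG}, then $\cB_0^*$ consists of $P_1$ points.
(b) The printed normal form \cite[Def.~4.4]{DG} does not require the equal coordinates to be minimal. We state the form derived in \cite[\S15]{DG}.
(c) Versality refers to the absolute minima.
(d) As in \cite{DG}, a Blum axis with the generic local properties is taken as a skeletal structure for its own region. This belongs to the one-region theory of \cite{D}, whose axioms we do not re-examine.
\end{Remark}

\section{Maximal Balls and the Edge-Corner Normal Form}\label{S:balls}

\subsection*{The Curvature of the Maximal Ball}
Consider the $(n+2)$-dimensional manifold
\[
\cS=\{g(y)=a|y|^2+\langle b,y\rangle+b_0:\ |b|^2-4ab_0=1\}
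\]
and its hypersurface $\cS_\infty=\{a=0\}$. If $a>0$ then $g=(|y-u|^2-r^2)/2r$. If $a=0$ then $g=h-\langle y,v\rangle$ with $|v|=1$. In both cases we identify $g$ with $\{g<0\}$ and call it a \emph{ball}. Its gradient has length $1$ where it vanishes.

The contact points of a ball in $\Omega_i$ are its zeros on $\cB_i$. None is a corner point, since the tangent cone of $\Omega_i$ at a corner contains no half-space. Call the ball \emph{maximal} if it has several contact points or a degenerate one, and let $\cM_i\subset\cS$ be the set of maximal balls. Then $M_i$ is the set of their centers, and $\cZ$ corresponds to $\cM_0\cap\cS_\infty$.

For $x\in\cB_i^*$ let $\nu_i(x)$ be the unit normal pointing into $\Omega_i$, and put
\[
g_{x,t}(y)=\tfrac t2|y-x|^2-\langle y-x,\nu_i(x)\rangle,\qquad
\kappa_i(x)=\sup_{y\in\cB_i\setminus\{x\}}\frac{2\langle y-x,\nu_i(x)\rangle}{|y-x|^2}.
\]
Every ball in $\Omega_i$ with contact point $x$ is some $g_{x,t}$.

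\begin{Lemma}\label{L:kappa}
The function $\kappa_i$ is locally Lipschitz. For $t\ge0$, the ball $g_{x,t}$ lies in $\Omega_i$ if and only if $t\ge\kappa_i(x)$, and it is maximal if and only if $t=\kappa_i(x)$.
\end{Lemma}

\begin{proof}
In a local parametrization write $x=\phi(w)$ and $y=\phi(w+\rho\omega)$, with $|\omega|=1$ and $\rho\ge0$ small. The numerator and denominator are $\rho^2$ times smooth functions of $(w,\rho,\omega)$, the second of them positive. So the quotient is smooth up to $\rho=0$, where it is a normal curvature. For $y$ away from $x$ it is also smooth in $x$. Thus $\kappa_i$ is locally the maximum of a compact family of uniformly Lipschitz functions.

By definition $g_{x,t}\ge0$ on $\cB_i$ exactly when $t\ge\kappa_i(x)$. The ball is then connected, misses $\cB_i$ and meets $\Omega_i$, so it lies in $\Omega_i$. If $t>\kappa_i(x)$, its only contact is a nondegenerate one at $x$. If $t=\kappa_i(x)$, the maximum is attained either at a second contact point, or at $\rho=0$, in which case the contact at $x$ is degenerate.
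\end{proof}

Hence $\kappa_i>0$ for $i>0$, and $\cB_\infty=\{\kappa_0\le0\}\subset\cB_0^*$. The unique nondegenerate maxima of height functions are the points where $\kappa_0<0$. The principal curvatures at $x$ are at most $\kappa_i(x)$, so $(x,d)\mapsto x+d\,\nu_i(x)$ is a diffeomorphism
\begin{equation}\label{E:normal}
\{(x,d)\in\cB_i^*\times\R:\ d>0,\ d\,\kappa_i(x)<1\}\longrightarrow\intr\Omega_i\setminus M_i .
\end{equation}

\subsection*{Maximal Balls near a Corner}

\begin{Lemma}\label{L:corner}
Property iii) holds for every embedding. Near a corner where $k$ faces meet, the maximal balls have at most $k$ contacts, all nondegenerate.
\end{Lemma}

\begin{proof}
Extend the $k$ faces to hypersurfaces, and let $d_1,\dots,d_k$ be the signed distances to them. These are smooth near the corner, with independent differentials. They extend to coordinates in which $\Omega_i=\{d_1,\dots,d_k\ge0\}$. For a nearby $u\in\intr\Omega_i$, the ball about $u$ of radius $\min_jd_j(u)$ lies in $\Omega_i$. It touches $\cB_i$ exactly at the feet of $u$ on the faces that attain the minimum. These contacts are distinct because the normals are, and nondegenerate because the radius is small.
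\end{proof}

As $x\in\cB_i^*$ tends to a corner, $\kappa_i(x)\to\infty$, since otherwise a limiting ball would touch the corner. So the lemma describes the maximal ball at every such $x$.

\section{Generic Contacts via a Transversality Theorem}\label{S:contact}

We use the following standard facts \cite[Ch.~9]{BCR}, \cite[Ch.~I]{GWPL}. A semialgebraic set has a finite Whitney stratification compatible with any finite list of semialgebraic subsets. A semialgebraic submanifold is Whitney regular over a point. Products and transverse preimages of Whitney stratifications are Whitney stratifications.

\subsection*{The Transversality Theorem}
Fix strata $T_1,\dots,T_s$ of $X$, and let $T\subset\prod T_e$ be the set of tuples of distinct points. Let $\Lambda$ be a semialgebraic submanifold of a Euclidean space. Let $\cJ$ be the manifold of triples $(x,z,\lambda)$, where $x\in T$, $\lambda\in\Lambda$, and $z_e$ is a $9$-jet at $x_e$ of a map $\R^{n+1}\to\R^{n+1}$. Put
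\[
\sigma_\Phi(x,\lambda)=\bigl(x,\ j^9\Phi(x_1),\dots,j^9\Phi(x_s),\ \lambda\bigr).
\]
Call a submanifold $W\subset\cJ$ \emph{tame} if it is semialgebraic whenever model charts are used at the points $x_e$.

\begin{Thm}\label{T:trans}
Let $W$ be tame and let $Y\subset\R^{n+1}$ be a compact Whitney stratified set. There is an open dense set of $\Phi\in\emb(\bgD,\R^{n+1})$ such that, for every stratum $Y'$ of $Y$, the map
\[
T\times\Lambda\times Y'\to\cJ,\qquad(x,\lambda,y)\mapsto\sigma_{\Phi-y}(x,\lambda),
\]
is everywhere transverse to $W$.
\end{Thm}

The proof is in \S\ref{S:proof}. Except in the bounded case we take $Y=\{0\}$, and then the conclusion is that $\sigma_\Phi$ is transverse to $W$.

\subsection*{Classes of Jets of Minima}
Let $J$ be the space of $9$-jets of functions at $0\in\R^n$, and $\frm$ the maximal ideal. A \emph{class} is a semialgebraic submanifold of $J$ that is invariant under changes of coordinates. Its \emph{weight} is its codimension minus $n$.

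\begin{Lemma}\label{L:classes}
The jet of every nonnegative germ $f$ with $f(0)=0$ lies in one of finitely many classes: $A_\mu$ for $\mu=1,3,5,7$, of weight $\mu$; the class $\tilde E_7$, of weight $8$; and classes of weight at least $9$.
\end{Lemma}

\begin{proof}
The conditions $f(0)=0$ and $df(0)=0$ have weight $1$. A Hessian of corank $\gamma$ adds $\gamma(\gamma+1)/2$. By the splitting lemma $f$ is a sum of squares plus a germ $\varphi(w_1,\dots,w_\gamma)\in\frm^3$, and conditions on distinct Taylor coefficients of $\varphi$ are independent.

If $\gamma=1$, then $\varphi$ has even order $\mu+1\le8$, giving weight $\mu$, or order at least $10$, giving weight $9$. If $\gamma\ge2$, the cubic part of $\varphi$ vanishes. This gives weight $8$ for $\gamma=2$, and more for $\gamma>2$. For $\gamma=2$ the quartic part is nonnegative. If its discriminant vanishes, the weight rises. Otherwise it is a product of two nonproportional definite quadratic forms, and a linear change makes it $w_1^4+\epsilon w_1^2w_2^2+w_2^4$ with $|\epsilon|<2$. Such a germ is $4$-determined. Finally, an invariant semialgebraic set is split into classes by repeatedly removing its regular part of top dimension.
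\end{proof}

The versality theorem \cite{AGV,Mt} says the following. Let a smooth family of functions contain a germ $A_\mu$ or $\tilde E_7$. In coordinates $w$ depending smoothly on the parameters, it takes the form
\begin{align*}
F_\mu&=w_1^{\mu+1}+\sum_{l<\mu}c_lw_1^l+\sum_{j>1}w_j^2,\quad\text{or}\\
F_E&=w_1^4+\epsilon w_1^2w_2^2+w_2^4+\sum_{j,l\le2,\ j+l<4}c_{jl}w_1^jw_2^l+\sum_{j>2}w_j^2 .
\end{align*}
Here the $c$'s and $\epsilon$ are smooth functions of the parameters, and $c=0$ at the base point. The tangent space to the class and the partial derivatives of the germ together span the Jacobian ideal, plus the line of $w_1^2w_2^2$ in the second case. So for a multigerm, transversality to the product of the classes says exactly that the $c$'s, at all the points together, have independent differentials. For types $A_\alpha$ this is the infinitesimal criterion for versality.

We add finitely many classes to the list. Partition by type the set of $(c,\epsilon)$ for which $F_E$ has minimum $0$ on $\R^n$, putting all types of total weight above $8$ in one piece. Do the same for the set of $(w,c,\epsilon)$ in which $w$ is one of the zeros. Refine both partitions to semialgebraic Whitney stratifications in which the $\epsilon$-axis is a union of strata. Call $\epsilon$ \emph{exceptional} if it is a point stratum of either. There are finitely many such values. Their orbits have weight $9$, and we add them to the list.

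\subsection*{Contact Diagrams and the Generic Set}
A \emph{diagram} consists of:
\begin{itemize}
\item at most $n+3$ indices $q$, each with a region $i(q)$ and a choice $\cS_q\in\{\cS,\cS_\infty\}$;
\item strata $T_1,\dots,T_s$ of $X$, with $s\le(n+3)^2$;
\item a set of incidences $(q,e)$, each with $T_e\subset X^*_{i(q)}$ and with a class $W_{qe}$ from the list.
\end{itemize}
There are finitely many diagrams. For each, take $\Lambda=\prod\cS_q$ and define a bundle map $G=(G_{qe})$ over $T$ by
\[
G_{qe}\bigl(x,z,(g_q)\bigr)=j^9\bigl(g_q\circ z_e\,|\,X^*_{i(q)}\bigr)(x_e).
\]
Let $W\subset\cJ$ be the set of points at which $G$ is a submersion and $G_{qe}\in W_{qe}$ for all incidences. In a model chart $X_i^*$ is a finite union of semialgebraic open pieces of hyperplanes, and over each piece $G$ is polynomial. So $W$ is a tame submanifold.

Let $\cU$ be the intersection, over all diagrams, of the open dense sets given by Theorem~\ref{T:trans}. For $\Phi\in\cU$,
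\begin{equation}\label{E:star}
G\circ\sigma_\Phi\ \text{is transverse to}\ \textstyle\prod W_{qe}\ \text{wherever $G$ is a submersion.}
\end{equation}
From now on $\Phi\in\cU$.

\begin{Proposition}\label{P:one}
Every maximal ball $g$ has type $A_\alpha$ or $\tilde E_7$, with $|\alpha|\le n+2$, and $\epsilon$ is never exceptional. The functions $c$ at all its contact points are part of a coordinate system on $\cS$ at $g$. If $g$ is a half-space, then $|\alpha|\le n+1$ and they are part of a coordinate system on $\cS_\infty$.
\end{Proposition}

\begin{proof}
Choose any $s\le n+3$ contact points of $g$, and classes containing their jets. Use the one-ball diagram with $\cS_q=\cS_\infty$ if $g$ is a half-space, and $\cS_q=\cS$ otherwise. Varying $z_e$ along a vector field $\xi$ changes $G_{qe}$ by $\langle\nabla g,\xi\rangle$, which is arbitrary since $\nabla g\ne0$. So $G$ is a submersion, and \eqref{E:star} gives
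\[
\sum_e(n+\text{weight of }W_{qe})\le sn+\dim\cS_q .
\]
The total weight is therefore at most $\dim\cS_q\le8$. Each weight is at least $1$, so $s\le n+2$, and we may take all the contact points. Transversality persists when each $x_e$ is allowed to move in all of $X_i^*$. This gives the independence of the $c$'s.
\end{proof}

The classes are invariant under positive scalars. In the coordinates $(u,r)$ on $\cS$, or $(v,h)$ on $\cS_\infty$, the proposition is thus the versality and transversality asserted in i), ii) and vi).

\subsection*{Stratifications of the Axes and the Boundaries}

\begin{Lemma}\label{L:graph}
Let $f$ be a locally Lipschitz function on a manifold $N$. A Whitney stratified subset of its graph projects to a Whitney stratified subset of $N$, diffeomorphically on each stratum.
\end{Lemma}

\begin{proof}
The projection of the graph is a homeomorphism. Locally all secants of the graph lie in a closed cone $\{(v,t):|t|\le C|v|\}$. So do the tangent spaces of the strata, and all limits of both. The projection is injective on each linear subspace contained in this cone. Hence it embeds the strata and commutes with these limits.
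\end{proof}

\begin{Proposition}\label{P:whitney}
The last paragraph of Theorem~\ref{T:full} holds. There are finitely many $\tilde E_7$ points, and $\partial\cB_\infty=\{\kappa_0=0\}$.
\end{Proposition}

\begin{proof}
Let $\tilde\cM_i\subset\cB_i^*\times\cS$ be the set of pairs $(x,g)$ with $x$ a contact point of $g\in\cM_i$. We first show that the types are Whitney stratifications of $\cM_i$ and $\tilde\cM_i$, with half-spaces kept in separate strata.

Let $g$ have type $A_\alpha$. If it is a half-space, Proposition~\ref{P:one} lets us take $a$ as a coordinate alongside the $c$'s. Nearby elements of $\cS$ are positive on $\cB_i$ outside small neighborhoods of the contact points, where they are the polynomials $F_{\alpha_e}$. So both partitions are given locally by semialgebraic conditions on $c$, $w$ and the sign of $a$. They do not involve the remaining coordinates.

The zeros of a nonnegative $F_\mu$ have total weight at most $\mu$. Equality requires its part in $w_1$ to be a $(\mu+1)$-st power, that is, $c=0$. Hence the type of $g$ occurs exactly on $\{c=0\}$, or on $\{c=0,\ a=0\}$ for a half-space, and the contact points there are $w=0$. So these strata are submanifolds of the stated dimensions, finitely covered by the strata of $\tilde\cM_i$. Locally each partition is the product of the stratum through the base point with a semialgebraic partition in which that stratum is a single point. It is therefore Whitney regular there.

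Let $g$ have type $\tilde E_7$. Near $g$ the partitions are the preimages of those of $F_E$ under $c\mapsto(c,\epsilon(c))$. This map is transverse to the $\epsilon$-axis, at a point that is not exceptional. So the chosen refinements pull back to Whitney stratifications with the base point as a stratum. Regularity over a point passes from a refinement to the submanifolds it refines, because their tangent spaces are larger.

Now apply Lemma~\ref{L:graph} three times. In the manifold $\{(x,g_{x,t})\}\cong\cB_i^*\times\R$, the set $\tilde\cM_i$ is the graph of $\kappa_i$ over $\{\kappa_i\ge0\}$. In the coordinates $(u,r)$, the set $\cM_i\setminus\cS_\infty$ lies in the graph of the distance to $\cB_i$. In the coordinates $(v,h)$, the set $\cM_0\cap\cS_\infty$ lies in the graph of the support function of $\cB_0$. All three functions are locally Lipschitz. This gives the stratifications of $\cB_i^*$, $M_i$ and $\cZ$, once the open stratum $\{\kappa_0<0\}$ is added to $\cB_0^*$.

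The $\tilde E_7$ contact points are point strata, and by Lemma~\ref{L:corner} they do not accumulate at corners. So they are finite in number. Finally, near a maximal half-space the set $\{c=0,\ a>0\}$ consists of round maximal balls, whose contact points approach all of its own. So every zero of $\kappa_0$ is a limit of points where $\kappa_0>0$.
\end{proof}

\section{Generic Linking Properties}\label{S:linking}

\subsection*{General Position of Maximal Balls}
Take at most $n+3$ distinct maximal balls $g_q\in\cM_{i(q)}$, lying in strata $\Sigma_q$. Let $x_1,\dots,x_s$ be all their contact points, and $T_e$ the stratum of $X$ containing $x_e$. When $x_e$ is a contact point of $g_q$, it extends to a local embedding $\pi_{qe}:\Sigma_q\to\cB^*_{i(q)}$.

\begin{Proposition}\label{P:position}
At the given point, the map $(\pi_{qe}):\prod_q\Sigma_q\to\prod_{(q,e)}\cB^*_{i(q)}$ is transverse to
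\[
D=\{(y_{qe}):\ \text{for each $e$ the $y_{qe}$ coincide and lie in $T_e$}\}.
\]
\end{Proposition}

\begin{proof}
The balls and their contacts determine a diagram, with $\cS_q=\cS_\infty$ for the half-spaces. We claim that $G$ is a submersion at the corresponding point. If $x_e$ belongs to only one ball, varying $z_e$ changes $G_{qe}$ arbitrarily, as before.

A region has at most one maximal ball at a given point, and only one region is smooth at a $Q_k$ point. So a shared contact $x$ is a $P_1$ point and belongs to exactly two balls $g,g'$, on opposite sides. At most one is a half-space, so
\[
g+g'=\tau|y-x|^2,\qquad\tau>0 .
\]
Varying the jet of $\Phi$ along $\xi$ changes the restrictions of $g$ and $g+g'$ to the boundary by
\[
\langle\nabla g,\xi\rangle\quad\text{and}\quad2\tau\langle y-x,\xi\rangle .
\]
The first is arbitrary. Let $\xi_1,\dots,\xi_n$ be a frame of $(\nabla g)^\perp$. At $x$ it is a basis of the tangent space of the boundary, so the functions $\langle y-x,\xi_j\rangle$ are local coordinates and generate $\frm$. Thus the second is an arbitrary element of $\frm$, even when the first is held at $0$.

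It remains to vary the value of $g+g'$ at each shared point. By Proposition~\ref{P:one}, the constant terms of the normal forms of $g_q$ are independent functions on $\cS_q$. So a variation of $g_q$ can take arbitrary values at its contact points. This proves the claim.

Locally the domain of $\sigma_\Phi$ is the submanifold $D\times\prod\cS_q$ of $\prod_q\bigl(\cS_q\times\prod_e\cB^*_{i(q)}\bigr)$, where the inner product is over the contacts of $g_q$. The map $G\circ\sigma_\Phi$ is the restriction of the product of the one-ball jet maps. Each of these is transverse to its classes, and the preimage is the graph of $(\pi_{qe})_e$ over $\Sigma_q$. So \eqref{E:star} says that $D\times\prod\cS_q$ is transverse to the product of these graphs, which is the assertion.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:full}}
After \S\S\ref{S:balls} and \ref{S:contact}, only the linking statements in iv), v) and vi) remain. Let $g$ be a maximal ball, possibly a half-space. At each of its at most $n+2$ contact points take the maximal ball on the other side, if there is one. These balls are distinct, because each meets $g$ in only one point. Apply Proposition~\ref{P:position} to them and $g$.

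Enlarging $D$ preserves transversality, so we may drop its conditions at the points that are not contacts of $g$. At a contact $x_e$ of $g$ there are three cases.
\begin{itemize}
\item There is an opposite ball. Then $D$ equates $\pi_e$ with the contact map of that ball, which is a local diffeomorphism onto $Z_e$.
\item $x_e\in\Sigma_{Q,i}$. Then $D$ requires $\pi_e\in Z_e$.
\item $x_e\in\intr\cB_\infty$ and the other side is the exterior. Then $Z_e$ is open and there is no condition.
\end{itemize}
This gives \eqref{E:link}.

Points near $x_e$ but off $Z_e$ have labels of larger dimension. This follows from the Whitney conditions or, on $\Sigma_{Q,i}$, from Lemma~\ref{L:corner}. So near $g$ its linking stratum is $\bigcap\pi_e^{-1}(Z_e)$, a submanifold of codimension $\sum\operatorname{codim}Z_e$ in $\Sigma$. If $x_1\in\Sigma_{Q,i}$, then \eqref{E:link} says that $\pi_1$ is transverse to $Z_1$, even after restriction to $\bigcap_{e>1}\pi_e^{-1}(Z_e)$. An $\tilde E_7$ stratum is a point, so it cannot be transverse to such a $Z_1$. This proves iv) and completes the proof. \qed

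\subsection*{Proof of Theorem~\ref{T:smooth}}
On $\cB_i$ we have $r=1/\kappa_i$, and $\ell=1/\kappa_i+1/\kappa_0$ where $\kappa_0>0$. The labeled strata are submanifolds by \eqref{E:link}. They refine the stratifications on which $\kappa_i$ and $\kappa_0$ are smooth, and outside $\cB_\infty$ they cover the linking strata of $M_0$. This gives L1) and L3). Applying \eqref{E:normal} to $\Omega_i$ and $\Omega_0$ gives L4), and also L2) away from the ends of the segments.

At an end $u\in M_j$, $j\ge0$, the boundary stratum is immersed into the stratum of $u$. So we need only show that the normal $\nu=\nu_j(x)$ at a contact point $x$ is not tangent to the stratum of $u$. This is trivial for $\tilde E_7$. For type $A_\alpha$, suppose a curve in the stratum has velocity $\nu$, and let $\rho=|y-u|^2-r^2$ be its family of spheres. Since $c=0$ along the curve, $\rho$ and $\dot\rho$ lie in the Jacobian ideal of $\rho|\cB_j$ at every contact point. The affine function $\dot\rho$ has gradient $-2\nu$ and vanishes at $x$. Hence
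\[
|y-x|^2=\rho-r\dot\rho
\]
lies in all these ideals. But it does not vanish at any other contact point. If there is no other, then $x$ is an $A_\mu$ point with $\mu\ge3$, and $|y-x|^2\notin(w_1^\mu,w_2,\dots,w_n)$. This contradiction proves L2).

For the bounded case, note that the submanifold $W$ of a diagram is invariant under translations, acting on the jets and balls together. Let $\eta$ be one of two points attached to an element of $W$:
\begin{itemize}
\item the center of a ball $g_q$, on the open subset where that ball is round;
\item the point $y_e+t\nabla g_q(y_e)$ on the normal line at a contact $y_e=z_e(x_e)$, where $t\in\R$ is added to the parameters $\Lambda$.
\end{itemize}
In both cases $\eta$ commutes with translations. So it is a submersion, and $W\cap\eta^{-1}(0)$ is a tame submanifold. Apply Theorem~\ref{T:trans} to it with $Y=\partial\tilde\Omega$. After the balls are translated by $y$, its equations become $G\circ\sigma_\Phi\in\prod W_{qe}$ and $\eta\circ\sigma_\Phi=y$. So on a smaller open dense set, $\eta$ restricted to each solution manifold $\sigma_\Phi^{-1}(W)$ is transverse to the strata of $\partial\tilde\Omega$.

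Each labeled stratum is locally such a solution manifold. Outside $\cB_\infty$ use the exterior ball and its opposite balls, on $\partial\cB_\infty$ the two balls at the point, and on $\intr\cB_\infty$ the inner ball alone. The first choice of $\eta$ shows that $\partial\tilde\Omega$ is transverse to the linking strata of $M_0$.

By convexity, the outward normal ray from $x$ leaves $\tilde\Omega$ at a single distance $\delta(x)$, transversally to every face there. So $\delta$ is locally a minimum of finitely many smooth functions. By the second choice of $\eta$ and Lemma~\ref{L:graph}, the points of a labeled stratum whose rays leave through a given stratum of $\partial\tilde\Omega$ form a submanifold on which $\delta$ is smooth. Use these pieces where $\delta\kappa_0<1$, and the old strata where $\delta\kappa_0>1$. Where $\delta\kappa_0=1$, use the preimages of the transverse intersections of the strata of $M_0$ and $\partial\tilde\Omega$. The truncated function $\ell=r+1/\max(\kappa_0,1/\delta)$ is continuous, and smooth on each piece. \qed

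\section{Proof of the Transversality Theorem}\label{S:proof}

\subsection*{Reduction to Products of Cubes}
The union of the $\Delta_i$, $i>0$, has Lipschitz boundary. By Stein's theorem \cite[Ch.~VI, Thm.~5]{St}, restriction of smooth maps from $\R^{n+1}$ to it has a continuous linear right inverse. Restriction is therefore a continuous open surjection, and it takes open dense sets to open dense sets. The conclusion depends only on the restriction, and embeddings form an open set. So we may work with $\Phi\in C^\infty(\R^{n+1},\R^{n+1})$, in the weak topology. Applying $\lambda\mapsto\lambda/\sqrt{1+|\lambda|^2}$, we may also assume that $\Lambda$ is bounded.

Each point of $X^s$ has a neighborhood $K=K_1\times\dots\times K_s$ in which the $K_e$ are closed cubes in model charts, and any two are either disjoint or the same cube in the same chart. Finitely many such $K$ cover $X^s$. It suffices to obtain transversality over one of them.

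\subsection*{Interpolation of Multijets}
In one variable, the Newton polynomial of $f$ at nodes $t_1,\dots,t_L$ is
\[
\sum_{l=1}^Lf[t_1,\dots,t_l]\prod_{j<l}(t-t_j),\qquad
f[t_1,\dots,t_l]=\int f^{(l-1)}\Bigl(\sum_j\tau_jt_j\Bigr)\,d\tau ,
\]
where the integral is over the standard simplex. It is smooth in the nodes, even where they coincide. It reproduces polynomials of degree less than $L$, and it has the same $9$-jet as $f$ at any node repeated at least ten times.

Let $x\in K$. On each of the distinct cubes, apply this operator in each variable in turn. As nodes take the corresponding coordinates of the points $x_e$ assigned to that cube, each repeated ten times. This yields a tuple $H_x\Phi$ of polynomial maps, one for each cube, in a fixed finite-dimensional vector space $\cP$. It has three properties.
\begin{itemize}
\item[a)] $H_x\Phi$ and $\Phi$ have the same $9$-jet at every $x_e$.
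\item[b)] $H_x$ is linear, and $H_xp=p$ for $p\in\cP$.
\item[c)] The map $x\mapsto H_x\Phi$ is smooth on $K$, and it depends continuously on $\Phi$ in the $C^1$ topology.
\end{itemize}

Let $\ev(x,p,\lambda)\in\cJ$ be obtained by taking the jets of $p\in\cP$ at the points $x_e$, for $x\in T$. Jets at distinct points can be prescribed freely, so by a) the map $\ev$ is a submersion. By a) and b),
\begin{equation}\label{E:factor}
\sigma_{\Phi-y}=\ev\circ F(\,\cdot\,,\,\cdot\,,y),\qquad F(x,\lambda,y)=(x,H_x\Phi-y,\lambda).
\end{equation}

\subsection*{Concluding the Proof}
The set $\tilde W=\{(x,p,\lambda):x\in T\cap K,\ \ev(x,p,\lambda)\in W\}$ is semialgebraic. Give its closure a finite Whitney stratification in which $\tilde W$ is a union of strata. The closure includes points where the $x_e$ collide or reach smaller strata, and where $\lambda$ leaves $\Lambda$. The map
\[
\theta_\Phi(x,p,\lambda,y)=p+y-H_x\Phi\in\cP
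\]
is smooth at all of them. Call $\Phi$ \emph{good} if $0$ is a regular value of $\theta_\Phi$ on $S\times Y'$, for every stratum $S$ of the closure and every stratum $Y'$ of $Y$.

\emph{Good maps are dense.} Add to $\Phi$ an element $p'\in\cP$, using cutoffs with disjoint supports that equal $1$ near the cubes. By b) this changes $\theta_\Phi$ to $\theta_\Phi-p'$. By Sard's theorem the result is good for almost every $p'$.

\emph{Good maps form an open set.} Suppose that maps $\Phi_j$ which are not good converge to a good $\Phi$. Take critical zeros $\zeta_j$ of $\theta_{\Phi_j}$, which we may assume lie on a fixed $S\times Y'$. They are bounded, since $x$, $\lambda$, $y$ and $p=H_x\Phi_j-y$ are. Pass to a subsequence so that they converge to a zero $\zeta$ of $\theta_\Phi$ and their tangent spaces converge. By Whitney's condition (a), the limiting space contains the tangent space of the stratum through $\zeta$. So $d\theta_\Phi$ is onto on it. By c), $\zeta_j$ is not critical for large $j$, a contradiction.

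\emph{Good maps are transverse.} Suppose $\sigma_{\Phi-y}(x,\lambda)\in W$ with $x\in K$ and $y\in Y'$. Then $F(x,\lambda,y)$ lies in a stratum $S\subset\tilde W$. In $T\times\cP\times\Lambda\times Y'$, the zero set of the submersion $\theta_\Phi$ is the graph $\{(F(x,\lambda,y),y)\}$. Goodness says that this graph is transverse to $S\times Y'$. Projecting along $Y'$, we see that $F$ is transverse to $S$ in $T\times\cP\times\Lambda$. The submersion $\ev$ maps $S$ into $W$. By \eqref{E:factor}, the map in Theorem~\ref{T:trans} is transverse to $W$. \qed

\section{Appendix: Notation}

\begin{center}
\begin{tabular}{lll}
Symbol & Meaning & Section\\ \hline
$X_i^*$, $\cB_i^*$ & smooth part of a boundary & \ref{S:statement}\\
$M_i$, $\cZ$, $\cB_\infty$ & medial axis, spherical axis, unlinked set & \ref{S:statement}\\
$\pi_e$, $Z_e$ & contact map, stratum on the other side & \ref{S:statement}\\
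$\cS$, $\cS_\infty$ & cooriented spheres and hyperplanes; hyperplanes alone & \ref{S:balls}\\
$\cM_i$, $\kappa_i$ & maximal balls and their curvature & \ref{S:balls}\\
$\sigma_\Phi$, $G$, $\cU$ & multijet map, contact jet map, generic set & \ref{S:contact}\\
$H_x$, $\cP$ & interpolation operator and its range & \ref{S:proof}
\end{tabular}
\end{center}

\end{document}
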